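\documentclass[aps,pre,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ired}{I_{\mathrm{red}}}
\newcommand{\Ipr}[2]{I^{\pi}_{Z}(#1\searrow #2)}
\newcommand{\KL}[2]{D\bigl(#1\,\big\|\,#2\bigr)}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Redundancy Axioms for Projected Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harder, Salge and Polani used information projections to measure the redundancy of two sources about a target. They proved that their measure obeys the Williams--Beer axioms, has the identity property, and splits mutual information into non-negative parts. We give a short, self-contained proof of this theorem. It rests on one fact: summing out a variable cannot increase a Kullback--Leibler divergence, and leaves it unchanged if that variable is a function of the one that remains. The inequality shows that synergy is non-negative, and its equality case is the identity property. No projection has to be computed, and no Karush--Kuhn--Tucker conditions are needed. The identity property comes out under a weaker hypothesis, namely that one of the two sources is a function of the target.
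\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main result of Harder, Salge and Polani \cite{HSP}. That result concerns a quantity $\Ired(Z;X,Y)$, which is meant to measure what two finite random variables $X$ and $Y$, the \emph{sources}, both say about a \emph{target} $Z$.

The classical candidate for such a quantity is the \emph{interaction information}
\begin{equation}\label{eq:J}
\begin{split}
J &:= I(Z;X)-I(Z;X|Y)\\
  &\phantom{:}= I(Z;X)+I(Z;Y)-I(Z;X,Y) \;=\; I(X;Y)-I(X;Y|Z),
\end{split}
\end{equation}
where the three forms agree by the chain rule. It is symmetric in the sources, but it can be negative, so it does not measure redundancy. It does, however, organize the proof. We will see that $\Ired\ge J$ always holds, with equality when a source can be read off the target, and that both statements come from the same line of calculation. The rest of the theorem follows from these two statements and from the description of projected information as a maximum.

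\section{Related Work}

Williams and Beer \cite{WB} introduced the decomposition of mutual information into redundant, unique and synergistic parts. The measure $\Ired$ was proposed because their own measure reports one bit of redundancy when two independent fair bits are copied into the target. Many other measures have appeared since. Liardi et al.\ \cite{Liardi} survey them and their properties.

\subsection{Redundancy Axioms}\label{sec:axioms}

The following properties are established in \cite{HSP}. The first three are the axioms of Williams and Beer for at most two sources, and the fourth was introduced in \cite{HSP}.
\begin{description}
\item[Symmetry] $\Ired(Z;X,Y)=\Ired(Z;Y,X)$.
\item[Self-redundancy] $\Ired(Z;X):=\Ired(Z;X,X)$ equals $I(Z;X)$.
\item[Monotonicity] $\Ired(Z;X,Y)\le I(Z;X)$, with equality if $X$ is a function of $Y$, and in particular if $X$ is a component of $Y$. In addition, $\Ired(Z;X,Y)\le\Ired(Z;X,(Y,W))$ for every finite $W$.
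\item[Identity] $\Ired((X,Y);X,Y)=I(X;Y)$.
\item[Non-negativity] The redundant, the two unique and the synergistic parts of $I(Z;X,Y)$ are non-negative. With $\Ired=\Ired(Z;X,Y)$, these parts are
\begin{equation}\label{eq:atoms}
\Ired,\qquad I(Z;X)-\Ired,\qquad I(Z;Y)-\Ired,\qquad \Ired-J .
\end{equation}
\end{description}

\subsection{Earlier Proofs}

The original proof takes the properties one at a time. Monotonicity comes from two lemmas comparing projections, and the sign of the synergy from joint convexity of the divergence. For the identity property, the projection is determined by checking Karush--Kuhn--Tucker (KKT) conditions and is then substituted into the definition.

The closest later work is by Banerjee, Olbrich, Jost and Rauh \cite{BOJR}. They showed that projected information is mutual information minus a \emph{weighted input deficiency}, which is a minimum over channels, and they proved non-negativity in those terms. Banerjee and Mont\'ufar \cite{BM} interpreted this deficiency through prediction under logarithmic loss, and isolated the bounds that make the decomposition non-negative. Equations \eqref{eq:max} and \eqref{eq:rk} below are their description, which we rederive.

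Two other ideas are borrowed. Bertschinger et al.\ \cite{BROJA} noted that in any non-negative decomposition a vanishing conditional mutual information forces a unique part to vanish, and we obtain the equality case of monotonicity in this way. Comparing the divergence of a mixture with the divergence in which the mixing variable is kept is the standard device behind the EM algorithm \cite{DLR,CT}. Our contribution is to observe that this one comparison proves both the identity property and the non-negativity of synergy.

\section{A Short Proof}\label{sec:proof}

\subsection{Preliminaries}

All variables are finite, with joint distribution $p$, and $\E$ denotes expectation under $p$. The alphabet of a variable, including a compound one such as $(Y,W)$, consists of its values of positive probability.

We write $D$ for the Kullback--Leibler divergence, which takes values in $[0,\infty]$ and satisfies $\KL{P}{P}=0$. If $P$ and $Q$ are distributions of a pair $(y,z)$, with $z$-marginals $P_Z$ and $Q_Z$, then
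\begin{equation}\label{eq:marg}
\KL{P_Z}{Q_Z}\le\KL{P}{Q},
\end{equation}
with equality if $P$ and $Q$ are both supported on the graph $\{(g(z),z)\}$ of one function $g$. Indeed, when the right side is finite it exceeds the left side by $\sum_z P_Z(z)\KL{P(\cdot|z)}{Q(\cdot|z)}\ge0$. On a graph, the two sides are the same sum term by term.

\subsection{Projected Information}

We recall the definition from \cite{HSP}. Let $C_Y$ be the convex hull\footnote{The displayed formula for the convex closure in \cite{HSP} lists only mixtures of two points. The arguments there use arbitrary mixtures, and the convex hull is also the reading adopted in \cite{BOJR}.} of the distributions $p(\cdot|y)$ of $Z$. For each $x$, let $p_{x\searrow Y}$ minimize $\KL{p(\cdot|x)}{\cdot}$ over $C_Y$. A minimizer exists because $C_Y$ is compact and the divergence is lower semicontinuous. Then
\[
\Ipr{X}{Y}:=\E\log\frac{p_{X\searrow Y}(Z)}{p(Z)},\qquad
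\Ired(Z;X,Y):=\min\bigl\{\Ipr{X}{Y},\,\Ipr{Y}{X}\bigr\}.
\]

Call $r$ a \emph{forecast} if it assigns to every $x$ some $r(\cdot|x)\in C_Y$, and give it the score
\begin{equation}\label{eq:score}
S(r):=\E\log\frac{r(Z|X)}{p(Z)}
= I(Z;X)-\sum_x p(x)\,\KL{p(\cdot|x)}{r(\cdot|x)} .
\end{equation}
The distributions $r(\cdot|x)$ can be chosen separately for each $x$. Hence every choice of projections maximizes the score, and
\begin{equation}\label{eq:max}
\Ipr{X}{Y}=\max_r S(r).
\end{equation}
In particular, the value does not depend on which projections are chosen.

\begin{lemma}\label{lem:easy}
We have $0\le\Ipr{X}{Y}\le I(Z;X)$. Moreover, $\Ipr{X}{Y}$ does not decrease when $X$ is replaced by $(X,W)$ or $Y$ by $(Y,W)$.
\end{lemma}

\begin{proof}
The constant forecast $r(z|x)=p(z)=\sum_y p(y)p(z|y)$ scores $0$, and by \eqref{eq:score} no forecast scores more than $I(Z;X)$. After either replacement, every old forecast is still available with the same score. In the first case it ignores $w$. In the second, $C_Y\subseteq C_{(Y,W)}$ because $p(z|y)=\sum_w p(w|y)p(z|y,w)$.
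\end{proof}

\begin{lemma}\label{lem:key}
We have $\Ipr{X}{Y}\ge J$, with equality if $Y$ is a function of $Z$.
\end{lemma}

\begin{proof}
By the definition of $C_Y$, the forecasts are exactly the mixtures
\begin{equation}\label{eq:rk}
r_k(z|x)=\sum_y k(y|x)\,p(z|y),
\end{equation}
where $k$ ranges over all channels from $X$ to $Y$. For each $x$, apply \eqref{eq:marg} to
\[
P(y,z)=p(y|x)\,p(z|x,y),\qquad Q(y,z)=k(y|x)\,p(z|y),
\]
whose $z$-marginals are $p(\cdot|x)$ and $r_k(\cdot|x)$. Averaging over $x$ and using \eqref{eq:score} gives
\begin{equation}\label{eq:key}
I(Z;X)-S(r_k)\;\le\;
\underbrace{\E\log\frac{p(Z|X,Y)}{p(Z|Y)}}_{=\,I(Z;X|Y)}
\;+\;\E\log\frac{p(Y|X)}{k(Y|X)} .
\end{equation}
If $Y=g(Z)$, then $P$ and $Q$ both vanish unless $y=g(z)$, so \eqref{eq:key} is an equality for every $k$.

The last term in \eqref{eq:key} is an average of divergences. Its minimum over $k$ is $0$, attained at $k(y|x)=p(y|x)$. Minimizing both sides over $k$ therefore gives $I(Z;X)-\Ipr{X}{Y}\le I(Z;X|Y)$, with equality if $Y=g(Z)$.
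\end{proof}

\subsection{The Measure Satisfies the Axioms}

\begin{theorem}[Harder, Salge and Polani]\label{thm:main}
For all finite random variables, $\Ired$ is well defined, is finite, and has the five properties of Section~\ref{sec:axioms}. Furthermore, $\Ired(Z;X,Y)=I(X;Y)$ as soon as one of the sources is a function of $Z$.
\end{theorem}

\begin{proof}
The measure is well defined by \eqref{eq:max} and symmetric by definition. Since $J$ is symmetric in $X$ and $Y$, the two lemmas, applied in both directions, give
\begin{equation}\label{eq:bounds}
\max\{0,J\}\;\le\;\Ired(Z;X,Y)\;\le\;\min\{I(Z;X),\,I(Z;Y)\}.
\end{equation}
These four inequalities say that the four parts \eqref{eq:atoms} are non-negative.

If $X$ is a function of $Y$, then $I(Z;X|Y)=0$, so $J=I(Z;X)$ and \eqref{eq:bounds} forces $\Ired(Z;X,Y)=I(Z;X)$. The case $Y=X$ is self-redundancy. Replacing $Y$ by $(Y,W)$ lowers neither projected information, by Lemma~\ref{lem:easy}, so it does not lower their minimum. This completes monotonicity.

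Finally, let one source, say $Y$, be a function of $Z$. By Lemma~\ref{lem:key}, $\Ipr{X}{Y}=J\le\Ipr{Y}{X}$. Hence
\[
\Ired(Z;X,Y)=J=I(X;Y)-I(X;Y|Z)=I(X;Y).
\]
The case $Z=(X,Y)$ is the identity property.
\end{proof}

\section{Comparisons}

The proof is now complete. We compare it with the earlier ones and note some consequences.

\subsection{Relation to the Earlier Proofs}

The table shows what replaces each step of the original argument. Statements of \cite{HSP} are numbered as in the July 2012 preprint.

\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Property & Proof in \cite{HSP} & Proof here\\
\hline
Existence and bounds & Lemma 1 and a calculation & \eqref{eq:score} and \eqref{eq:max}\\
Enlarging a source & Lemmas 2, 3, Proposition 4 & more forecasts are available\\
Self-redundancy & a separate calculation & the bounds \eqref{eq:bounds} meet\\
Synergy $\ge0$ & Lemma 7 (joint convexity) & inequality in \eqref{eq:key}\\
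Identity & Lemma 5 (KKT), Proposition 6 & equality in \eqref{eq:key}\\
\hline
\end{tabular}
\end{center}

Lemma~\ref{lem:easy} only condenses known arguments, and the inequality in Lemma~\ref{lem:key} is also known \cite{HSP,BOJR,BM}. At the single channel $k(y|x)=p(y|x)$, the estimate \eqref{eq:key} is the one in Lemma 7 of \cite{HSP}. One test channel, however, can bound the maximum \eqref{eq:max} only from below, while the identity property also needs a bound from above. The shortest complete proof that we can assemble from the literature therefore has three parts: the deficiency formula, the convexity estimate, and a separate solution of the projection problem for the copy target.

Leaving $k$ free removes the third part without lengthening the second. When the target determines $Y$, summing out $Y$ loses nothing for any $k$, so the same line gives the bound from above. To our knowledge, the identity property of $\Ired$ has not been derived in this way before.

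\subsection{Examples}

Let $X$ and $Y$ be independent fair bits, and measure information in bits.

For $Z=X\oplus Y$ we have $I(Z;X)=I(Z;Y)=0$. By \eqref{eq:bounds} the redundancy is zero, and the one bit of $I(Z;X,Y)$ is synergistic.

For $Z=X\wedge Y$ we have $C_X=C_Y$, so \eqref{eq:score} and \eqref{eq:max} give $\Ired=I(Z;X)\approx0.311$, as in \cite{HSP}. Here $J\approx-0.189$, so the inequality in Lemma~\ref{lem:key} can be strict.

For $Z=(Y,X\wedge Y)$ the target is not a copy of the sources, so the identity property does not apply. The target still determines $Y$, and Theorem~\ref{thm:main} gives $\Ired=I(X;Y)=0$. The four parts \eqref{eq:atoms} are $0$, $\tfrac12$, $1$ and $0$.

\subsection{Information Transfer}

Consider a system with present state $X$, next state $X'$ and controller $C$. Its \emph{state-dependent transfer entropy} (SDTE) is the synergistic part of $I(X';X,C)$ \cite{WBtransfer}. As an application of their theorem, Harder, Salge and Polani transfer a criterion for open-loop controllability from the measure of Williams and Beer to $\Ired$. The facts about $\Ired$ that they use, their Lemmas 10 and 11 and the calculation after them, are special cases of \eqref{eq:bounds}.

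\begin{corollary}
If $p(x'|x,c)=p(x'|c)$ whenever $p(x,c)>0$, then the SDTE is zero. If $p(x'|x)=p(x')$ for all $x$, then $\Ired(X';X,C)=0$ and the SDTE equals $I(X';X|C)$.
\end{corollary}

\begin{proof}
By \eqref{eq:J} and \eqref{eq:atoms}, the SDTE is $I(X';X|C)-[I(X';X)-\Ired(X';X,C)]$. By \eqref{eq:bounds}, it is non-negative and the bracket lies between $0$ and $I(X';X)$. The first hypothesis says that $I(X';X|C)=0$, and the second that $I(X';X)=0$.
\end{proof}

This argument applies to every non-negative decomposition, so in both situations $\Ired$ and the measure of Williams and Beer give the same SDTE. The remaining control-theoretic statements involve no redundancy measure. They are quoted in \cite{HSP} from \cite{WBtransfer}, and we neither use nor reprove them.

\section{Discussion}

The two substantial claims about $\Ired$, that synergy is non-negative and that copying the sources yields their mutual information, are an inequality and its equality case. The deficiency $I(Z;X)-\Ipr{X}{Y}$ and the conditional mutual information $I(Z;X|Y)$ are both minimal divergences between $p$ and the models $p(x)k(y|x)p(z|y)$. The first is measured after $Y$ has been summed out, and the second before. The synergy is the smaller of the two losses caused by summing out a source, so it vanishes when the target reveals either source.

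The proof covers all finite distributions, with no assumption of full support or of unique projections. Like the theorem itself, it is confined to two sources.

\end{document}
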